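\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\CN{\mathcal{N}}
\def\CP{\mathcal{P}}
\def\CE{\mathcal{E}}
\def\CB{\mathcal{B}}
\def\pr{\mathrm{pr}}
\def\vol{\mathrm{vol}\,}
\def\eps{\varepsilon}
\def\proof{\noindent\emph{Proof.} }
\def\qed{\hfill$\square$\medskip}

\begin{document}


\title{Limit Laws for All Subgraph Counts in Networks of Biased Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Directed graphs generated by coins with power-law biases serve as null models
for transcription networks, and their mean subgraph counts are known exactly.
We determine the counts found in a single large realization. For every fixed
directed graph $H$ and every outdegree exponent $\beta>1$, either $H$ is absent
with probability tending to one, or its count, divided by $n^\kappa$ and by
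finitely many powers of $\log n,\log\log n,\dots$, converges in distribution to
a limit that is not identically zero. The exponent $\kappa$ solves a linear
program with one constraint for each set of vertices of $H$, and the optimizer
need not be unique. We also give a necessary and sufficient condition for the
limit to be a constant. For $2<\beta<3$, feedforward loops follow a stable law
on a scale polynomially below their mean. Iterated logarithms do occur: for
$5/2<\beta<3$, a tree with eleven nodes has a count of order
$n^\kappa(\log n\,\log\log n)^{3/(\beta-1)}$.
\end{abstract}

\maketitle

\section{Introduction.}

A transcription network records which genes regulate which others. Small
subgraphs that occur in it unusually often, the network motifs, are candidates
for functional units~\cite{Milo,ShenOrr}. To decide whether a count is unusual
one needs a null ensemble, and one needs to know what count a single graph
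drawn from that ensemble is likely to have.

Bassetti, Cosentino Lagomarsino, Bassetti and Jona~\cite{BCBJ} proposed an
ensemble in which each regulator chooses its targets by tossing its own biased
coin. The outdegree then has a power-law tail with exponent $\beta$. They
obtained exact mean subgraph counts at every size $n$, where only estimates had
been available for similar graphs~\cite{Itz}; see also~\cite{BCM}. With
heavy-tailed biases, however, a mean can be carried by realizations that almost
never occur. For $2<\beta<3$ we will meet three small subgraphs whose means all
grow like $n^{3-\beta}$. In a typical graph the first occurs about
$n^{(3-\beta)/(\beta-1)}$ times, the second a bounded number of times, and the
third not at all.

The closest work on typical counts is that of van der Hofstad, van Leeuwaarden
and Stegehuis~\cite{HLS,SHL}, for undirected graphs with degree exponent between
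two and three. They optimize over the degrees of the nodes that form the
subgraph. When the optimizer is unique they find the order of the count, and
when all optimal degrees are of order $\sqrt n$ they prove a law of large
numbers~\cite{HLS}. Sharp results are also available for cliques and
cycles~\cite{JLS}, and for mean counts under preferential attachment~\cite{GS}.
Stable limits have been proved for a class of subtree counts in a spatial
model~\cite{HO}, and upper tails have recently been studied for a class of
subgraphs whose counts concentrate~\cite{MSZ}.

Here we prove a limit theorem for every subgraph and every $\beta>1$ in the
ensemble of~\cite{BCBJ}, with no assumption on the optimizer. To our knowledge
such a result was not available for this or a comparable directed ensemble. The
answer differs in kind from that of~\cite{HLS}. There, a unique optimizer uses
at most four degree scales. In the directed ensemble every part of the subgraph
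imposes its own constraint, arbitrarily many scales can appear, and ties between
optimizers can produce iterated logarithms.

Several ingredients are borrowed. The optimization over degree exponents comes
from~\cite{HLS}. Constraints from all parts of a subgraph, and nested Poisson
counts at a threshold, are classical for Erd\H{o}s--R\'enyi
graphs~\cite{Bol,BW}, as is the counting of extensions~\cite{Spencer}. The
hierarchy that emerges resembles that of generalized random energy
models~\cite{Ruelle,BK}. We add a self-consistent linear program, which finds
the logarithmic factors, and a damping argument, which gives convergence in
distribution without requiring the limit to be determined by its moments. We
first state the results and apply them to examples. The proof is in the
appendices.

\section{Model.}

Fix $\alpha>0$ and $\beta>1$, and write $a=\beta-1$. The graph $G_n$ has nodes
$1,\dots,n$, of which the first $m_n\le n$ are regulators. We assume
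\[
m_n\sim\delta n^\sigma,\qquad \delta>0,\quad 0<\sigma\le1 .
\]
This includes square adjacency matrices, and the scaling $\sigma=\beta-1$ that
keeps the indegree compact when $\beta<2$. Each regulator $i$ independently
draws a bias $\theta_i$ with density proportional to $\theta^{-\beta}$ on
$(\alpha/n,1]$. Given the biases, each edge $i\to j$ is present independently
with probability $\theta_i$. Other nodes send no edges.

Set $\ell_0=n/\alpha$, $\ell_{j+1}=\log\ell_j$ and $L=\ell_1$. The \emph{level}
of regulator $i$ is $u_i=\log(n\theta_i/\alpha)$. Thus $\theta_i=e^{u_i-L}$, and
$u_i$ has density $ae^{-au}/(1-e^{-aL})$ on $(0,L]$.

Let $H$ be a fixed directed graph with at least one edge and with no loops or
parallel edges. Opposite edges are allowed, and $H$ need not be connected. Let
$V$ be its vertex set and $U$ the set of vertices with positive outdegree. For
$S\subseteq V$, put $S^+=S\cap U$, let $e(S)$ be the number of edges inside $S$,
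and let $d_v(S)$ be the number of edges from $v$ into $S$.

A \emph{copy of $S$} is an injective map from $S$ to the nodes of $G_n$ that
sends $S^+$ to regulators and the edges inside $S$ to edges. Its
\emph{position} is the vector of levels of the images of $S^+$. The number
$\CN_H$ of subgraphs of $G_n$ isomorphic to $H$, not necessarily induced, is the
number of copies of $V$ divided by $|\mathrm{Aut}\,H|$.

Define the affine functions
\begin{equation}\label{fS}
f_S(x)=|S\setminus U|+\sigma|S^+|-e(S)-\sum_{v\in S^+}\big(a-d_v(S)\big)x_v,
\qquad F_S(u)=Lf_S(u/L).
\end{equation}
Multiply the number of injective maps, the densities of the levels and the edge
probabilities. This shows that the mean number of copies of $S$ with position in
$B\subseteq[0,L]^{S^+}$ is
\begin{equation}\label{mean}
(c_S+o(1))\int_B e^{F_S(u)}\,du ,
\end{equation}
uniformly in $B$, with $c_S>0$. A space of dimension zero is given volume one.
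In particular the mean $\langle\CN_H\rangle$ has as its exponent the maximum of
$f_V$ over the cube $[0,1]^U$.

\section{Results.}

\subsection{Exponents.}

Think of $x_v$ as assigning an outdegree $n^{x_v}$ to the node that plays the
role of $v$. By (\ref{mean}), the assignment is unlikely to be realized if
$f_S(x)<0$ for some $S$, however large $f_V(x)$ may be. We therefore set
\begin{equation}\label{LP}
\CP=\{x\in[0,1]^U:\ f_S(x)\ge0\text{ for all }S\subseteq V\},
\qquad \kappa=\max_{x\in\CP}f_V(x).
\end{equation}

\subsection{Logarithmic Corrections.}

Suppose $\CP\neq\emptyset$. If (\ref{LP}) has many optimizers, a copy of $S$ has
many equally good positions. Each can then be less likely, which loosens the
constraint on $S$ and in turn changes the set of optimizers. The following
recursion makes this consistent.

Let $\Lambda=[0,L]^U$ and $Q=[-1,1]^U$, and let $\pr_S$ be the projection on the
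coordinates in $S^+$. For a family $h=(h_S)_{S\subseteq V}$ of nonnegative
numbers, let $R(h)$ be the set of maximizers of $F_V$ on the polytope
\begin{equation}\label{feas}
\{u\in\Lambda:\ F_S(u)+h_S\ge0\text{ for all }S\subseteq V\},
\end{equation}
and put $\Psi_S(h)=\vol\pr_S(R(h)+Q)$. Start from $h^{(1)}=0$. Given $h^{(k)}$,
find for each $S$ the nonnegative integers $D_1,\dots,D_k$ such that
$\Psi_S(h^{(k)})\asymp\ell_1^{D_1}\cdots\ell_k^{D_k}$, and set
\begin{equation}\label{rec}
h_S^{(k+1)}=D_1\ell_2+\dots+D_k\ell_{k+1}.
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants.

\begin{proposition}\label{prop}
The recursion is well defined and becomes stationary after finitely many steps.
Let $h$ be its final value, $R=R(h)$ and $\Phi_S=F_S+h_S$. For large $n$ the
following hold.

(a) $\Psi_S(h)\asymp e^{h_S}$ for every $S$.

(b) On $R$, $\Phi_V=\kappa\ell_1+\rho_1\ell_2+\dots+\rho_k\ell_{k+1}$, where $k$
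and the real numbers $\rho_j$ depend only on $H$, $\beta$ and $\sigma$.

(c) Let $u^\circ$ be the average of the vertices of $R$. For each $S$, either
$\Phi_S$ vanishes on $R$ for all large $n$, or $\Phi_S(u^\circ)\to\infty$.
\end{proposition}

We call $S$ \emph{critical} if the first alternative in (c) holds. The empty set
is critical. The normalization is
\begin{equation}\label{bn}
b_n=\ell_0^{\kappa}\ell_1^{\rho_1}\cdots\ell_k^{\rho_k}
\sim\alpha^{-\kappa}n^\kappa(\log n)^{\rho_1}(\log\log n)^{\rho_2}\cdots .
\end{equation}
Since $\Phi_V\ge0$ on $R$, we have $b_n\ge1$. If (\ref{LP}) has a unique
optimizer $x^*$, the recursion stays at $h=0$. In that case
$b_n=\ell_0^\kappa$, and $S$ is critical exactly when $f_S(x^*)=0$.

\subsection{Subgraph Counts.}

\begin{theorem}\label{main}
For every $H$, every $\beta>1$ and all $\alpha,\delta,\sigma$ as above, the
following hold as $n\to\infty$.

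(i) If $\CP$ is empty, then $P\{\CN_H=0\}\to1$.

(ii) If $\CP$ is nonempty, then $\CN_H/b_n$ converges in distribution to a
finite random variable $Z_H$ with $P\{Z_H>0\}>0$.

(iii) In case (ii), $Z_H$ is a positive constant if no nonempty set is critical.
Otherwise $P\{Z_H>t\}>0$ for every $t$.

(iv) If some $x\in[0,1]^U$ has $f_S(x)>0$ for every nonempty $S$, then $Z_H>0$
almost surely.
\end{theorem}

We say that $H$ is \emph{self-averaging} when $Z_H$ is constant. By (iii), this
can be decided from the recursion alone. Condition (iv) holds at $x=0$ for every
oriented forest when $\sigma=1$, since $f_S(0)$ is then the number of components
of $S$.

\subsection{Rectangular Matrices.}

Take $1<\beta<2$ and $\sigma\ge a$. Every coefficient $d_v(V)-a$ of $f_V$ is
positive, so its unique maximizer on the cube is $x=(1,\dots,1)$. At that point
$f_S=|S\setminus U|+(\sigma-a)|S^+|\ge0$. Hence
$\kappa=|V\setminus U|+(\sigma-a)|U|$, with no logarithmic correction.

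If $\sigma>a$, as for square matrices, no nonempty set is critical and
\emph{every} subgraph is self-averaging. If $\sigma=a$, which is the scaling
with compact indegree, every subset of $U$ is critical and \emph{no} subgraph is
self-averaging.

\section{Applications.}

In this section $m_n=n$, and $1<a<2$ unless stated otherwise. Write
$W_i=n\theta_i$ and $\nu(dw)=a\alpha^aw^{-a-1}dw$. The points $W_i/n^{1/a}$
converge on $(0,\infty)$ to a Poisson process with intensity $\nu$.

To identify limits we use Lemma~\ref{loc} below. It allows us to count only
copies whose position lies in a window around $R$, to let $n\to\infty$, and then
to let the window grow.

\subsection{Feedforward Loops.}

The feedforward loop (\texttt{ffl}) has edges $p\to q$, $p\to r$ and $q\to r$.
Here
\[
f_V=(2-a)x_p-(a-1)x_q,\qquad f_{\{p\}}=1-ax_p .
\]
The mean is of order $n^{2-a}=n^{3-\beta}$, as found in~\cite{BCBJ}. The unique
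optimizer of (\ref{LP}) is $(x_p,x_q)=(1/a,0)$, and $\{p\}$ is the only nonempty
critical set.

Given the biases, copies that share no edge are independent. Pairs that share an
edge overlap in a noncritical set, so they contribute $o(b_n^2)$ to the variance
in a window (Lemma~\ref{pat}). We may therefore replace the count by its
conditional mean, $(n-2)\sum_{i\ne j}\theta_i^2\theta_j$, restricted to the
window. The sum over $j$ obeys the law of large numbers, and the sum over $i$
converges to a Poisson sum. Letting the window grow gives, for $2<\beta<3$,
\begin{equation}\label{ffl}
\frac{\CN_{\mathtt{ffl}}}{n^{(3-\beta)/(\beta-1)}}\ \xrightarrow{d}\
\frac{a\alpha}{a-1}\,Y,\qquad
\langle e^{-sY}\rangle=\exp\{-\alpha^a\,\Gamma(1-a/2)\,s^{a/2}\}.
\end{equation}
Here $Y=\sum w^2$, summed over the Poisson process. Feedback loops have a
bounded mean in this range. Feedforward loops thus still dominate them, but by
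the power in (\ref{ffl}), which is smaller than the ratio $n^{3-\beta}$ of the
means.

At $\beta=3$ we have $F_V=-u_q$. The recursion stops at $h_S=\ell_2$ for
$S\ni p$, with $R=\{u_q=0,\ 0\le u_p\le(L+\ell_2)/2\}$ and $b_n=L$. No nonempty
set is critical. The full mean (\ref{mean}) integrates $u_p$ over $[0,L]$, while
the windows cover asymptotically half of this range. Therefore
$\CN_{\mathtt{ffl}}/\langle\CN_{\mathtt{ffl}}\rangle\to1/2$ in probability. Even
a self-averaging count need not be close to its mean.

Return to $2<\beta<3$ and consider the graph $p\rightleftarrows q$, $p\to r$. It
has the same $f_V$ as the \texttt{ffl}. But $f_{\{p,q\}}=-(a-1)(x_p+x_q)$ forces
$\CP=\{0\}$, so its count converges without normalization. Now add a vertex $q'$
with $p\rightleftarrows q'$. The mean is still of order $n^{3-\beta}$. However,
the constraints force $x_p=x_q=x_{q'}=0$, where $f_{\{p,q,q'\}}=-1$, so this
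subgraph is absent. These are the three examples of the Introduction.

\subsection{Regulatory Cascades.}

Take a chain $v_1\to\dots\to v_k$. Give $v_k$ two leaves as targets, and give
each other $v_j$ one leaf. For $k=1$ this is the single input module. With
$s_j=x_1+\dots+x_j$,
\[
f_{\{v_1,\dots,v_j\}}=1+s_{j-1}-as_j,\qquad f_V=1+(2-a)s_k .
\]
The constraints force $s_j\le a^{-1}+\dots+a^{-j}$, and equality for $j=k$
requires $x_j=a^{-j}$ for all $j$. This point is feasible. Indeed
$f_{\{v_i,\dots,v_j\}}=1-a^{1-i}$ there, $f$ is additive over components, and
adding a leaf increases it. Hence
\[
\kappa=1+(2-a)\sum_{j=1}^ka^{-j}=\sum_{j=1}^{k-1}a^{-j}+2a^{-k}<\frac1{a-1}.
\]
The typical exponent is bounded in $k$, whereas the exponent $1+k(2-a)$ of the
mean is not. Freezing the biases does not remove the discrepancy. The $k$
largest biases alone give a conditional mean of order $n^{1+k(2-a)/a}$, which is
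too large for $k\ge2$.

To find the law, write the weight $W$ of the node playing $v_j$ as
$w_jn^{a^{-j}}$. For $j\ge1$, the number of nodes with $w_{j+1}$ in a compact
interval $I\subset(0,\infty)$ is $(1+o(1))n^{1-a^{-j}}\nu(I)$ in probability. A
given parent selects each of them independently with probability
$w_jn^{a^{-j}-1}$. Its children therefore converge to a Poisson process with
intensity $w_j\nu$, independently for different parents. In a window the number
of chains is bounded in probability, and each node in them has outdegree
$(1+o(1))W$. Thus
\[
\CN_H/n^\kappa\ \xrightarrow{d}\ \tfrac12\sum w_1\cdots w_{k-1}w_k^2,
\]
where the sum runs over the branches of this Poisson cascade.

The limit is one-sided stable with index $1/\kappa$. To see this, let a Poisson
process of intensity $\lambda\nu$ carry independent, identically distributed
marks $\xi>0$, with $s>a$ and $\langle\xi^{a/s}\rangle<\infty$. Its Laplace
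functional shows that $\sum w^s\xi$ is $\lambda^{s/a}$ times a stable variable
of index $a/s$. Apply this from the bottom of the cascade upwards. The index at
level $j$ is $1/t_j$, where $t_k=2/a$ and $t_j=(1+t_{j+1})/a$. Since
$1<t_k<1/(a-1)$, we have $t_j>t_{j+1}$, which is the required moment condition.
Finally $t_1=\kappa$.

\subsection{Example of a Double Logarithm.}

Let $3/2<a<2$. Take the path $v\leftarrow p\to z\leftarrow p'\to v'$, and give
each of $v$ and $v'$ three leaves as targets. Put $S_1=\{p,v,p',v'\}$,
$S_2=S_1\cup\{z\}$,
\[
A=F_{\{p,v\}}=L-(a-1)u_p-au_v,
\]
and define $A'$ likewise. Then $F_{S_1}=A+A'$ and
$F_{S_2}=A+A'+u_p+u_{p'}-L$. Comparing coefficients gives
\begin{equation}\label{id}
F_V=\frac{3(3-a)}{a}L-\frac{3(2-a)}{a}F_{S_1}-\frac{2a-3}{a}F_{S_2}.
\end{equation}
All three fractions are positive.

Consider the point $x_p=x_{p'}=1/2$, $x_v=x_{v'}=(3-a)/(2a)$, which is interior
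to the cube. Up to symmetry, $f$ takes the following values on the connected
parts of the path:
\[
\begin{array}{c|ccccccccc}
S&v&p&z&vp&pz&vpz&pzp'&vpzp'&S_2\\ \hline
f_S&\frac{a-1}2&\frac{2-a}2&1&0&\frac{3-a}2&\frac12&2-a&\frac{2-a}2&0
\end{array}
\]
Adding a leaf strictly increases $f$. So the point is feasible, and the only
nonempty sets with $f_S=0$ there are $\{p,v\}$, $\{p',v'\}$, $S_1$ and $S_2$.

The sets $S_1$, $S_2$ and $V$ contain $U$, so they have a common value $g$ of
$h$ at every step. Suppose that $h_{\{p,v\}}=h_{\{p',v'\}}=g$ as well, as is
true initially. By (\ref{id}), $R(h)$ lies in the plane $F_{S_1}=F_{S_2}=-g$,
that is,
\[
u_p+u_{p'}=L,\qquad A+A'=-g .
\]
Use $(u_p,A)$ as coordinates on this plane. Then $R(h)$ is contained in
$[0,L]\times[-g,0]$, and it contains $[(\frac12-c)L,(\frac12+c)L]\times[-g,0]$
for some fixed $c>0$. The projections on $\{p,v\}$ and on $\{p',v'\}$ are
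injective on the plane. Hence $\Psi_{\{p,v\}}$, $\Psi_{\{p',v'\}}$ and $\Psi_V$
are all of order $L(1+g)$, and the supposition persists.

The successive values of $g$ are therefore $0$, $\ell_2$ and $\ell_2+\ell_3$.
The last change alters the sides of the two rectangles only by bounded factors,
so it changes the order of no $\Psi_S$ and the recursion stops. By (\ref{id}),
$\Phi_V=3(3-a)L/a+3g/a$ on $R$. We conclude that for $5/2<\beta<3$
\begin{equation}
\frac{\CN_H}{n^{3(4-\beta)/(\beta-1)}\,(\log n\,\log\log n)^{3/(\beta-1)}}
\end{equation}
converges in distribution. The limit is almost surely positive because $H$ is a
tree, and it is not constant because $S_1$ is critical. Powers of $n$ and
$\log n$ alone thus cannot normalize all subgraph counts, even on an open
interval of exponents.

\section{Conclusions.}

In the biased-coin ensemble, every subgraph count either vanishes with high
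probability or has a limit law on a scale that a finite sequence of linear
programs determines. The same computation says whether the count is
self-averaging. This completes the mean values of~\cite{BCBJ} with the behavior
of a single realization. The two can differ by a power of $n$, so agreement of
an observed count with the ensemble mean does not show that the count is
typical.

Some questions remain. We have closed forms for $Z_H$ only in examples. When
$Z_H$ is constant we have not studied the smaller fluctuations around it. The
scaling $m_n\sim\delta n/\log n$, used in~\cite{BCBJ} at $\beta=2$, is not
covered, although square matrices at $\beta=2$ are. We also do not know whether
logarithms iterated three or more times are ever needed in (\ref{bn}).

\appendix

\section{The Normalization.}

Distances are taken in the maximum norm. Constants $c,C>0$ may change from line
to line and never depend on $n$, which is always assumed large.

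We use Hoffman's bound~\cite{Hoffman}. For each real matrix $M$ there is a
constant $C$ such that, whenever $\{u:Mu\le y\}$ is nonempty, the distance of
any $u$ from this set is at most $C\max_i\max\{(Mu-y)_i,0\}$. The constant does
not depend on $y$.

Let $\CE$ be the space of finite real linear combinations of
$1,\ell_1,\ell_2,\dots$. Every element of $\CE$ has a constant sign for large
$n$. A \emph{monomial} is a product $\ell_0^{c_0}\cdots\ell_k^{c_k}$ with real
exponents. The ratio of two distinct monomials tends to $0$ or $\infty$, so
every finite linear combination of monomials has a limit in $[-\infty,\infty]$.
Call a sequence of bounded polytopes \emph{admissible} if it has the form
$\{u:Mu\le y(n)\}$, with $M$ fixed and the entries of $y(n)$ in $\CE$.

\begin{lemma}\label{poly}
Projections of an admissible polytope are admissible. For large $n$, its
vertices are fixed linear functions of $y(n)$, and its volume is a fixed
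polynomial in $y(n)$ of degree at most the ambient dimension. The integral over
it of the exponential of a fixed linear function is a fixed finite linear
combination of monomials.
\end{lemma}

\proof
The first claim is Fourier--Motzkin elimination. Each vertex solves a square
subsystem. Whether such a solution is feasible depends on the signs of finitely
many elements of $\CE$, and these signs are eventually constant.

For the integrals, integrate one coordinate at a time. Split the domain
according to which affine lower bound on that coordinate is largest and which
upper bound is smallest, breaking ties in a fixed order. At each stage the
result is a finite sum of terms of the form
\[
(\text{indicator of linear inequalities})\times(\text{polynomial})\times
\exp(\text{linear function})
\]
in the remaining coordinates and $y$. Each integration raises the degree by at
most one, and no exponentials arise for the volume. At the end the indicators
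depend only on $y(n)$, so they are eventually constant. Finally, the exponential
of an element of $\CE$ is a constant times a monomial.
\qed

The second part of the next lemma is a weak form of an inequality of Rogers and
Shephard~\cite{RS}.

\begin{lemma}\label{conv}
Let $B\subset\mathbb R^d$ be nonempty, compact and convex, and let
$Q=[-1,1]^d$.

(a) For $t\ge0$, $\vol(B+(1+t)Q)\le(1+t)^d\,\vol(B+Q)$.

(b) For a coordinate projection $\pr$, the volume of any fibre of $B$, times
$\vol\pr B$, is at most $2^d\,\vol B$.
\end{lemma}

\proof
For (a), translate so that $0\in B$. Then $B+(1+t)Q\subseteq(1+t)(B+Q)$. For
(b), fix the fibre over $z_0$. For every $z\in\pr B$, the fibre over $(z+z_0)/2$
contains a translate of it scaled by $1/2$. Integrate over these midpoints.
\qed

\noindent\emph{Proof of Proposition \ref{prop}.}
Let $h,h'\ge0$ differ by at most $t$ in every entry. The polytopes (\ref{feas})
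are nonempty, since they contain $L\CP$. By Hoffman's bound they are within $Ct$
of each other, so the two maxima of $F_V$ differ by at most $Ct$. Now $R(h)$ is
defined by (\ref{feas}) and the inequality that $F_V$ be at least its maximum. A
second application shows that $R(h)$ and $R(h')$ are within Hausdorff distance
$Ct$. Lemma~\ref{conv}(a) then gives
\begin{equation}\label{contr}
|\log\Psi_S(h)-\log\Psi_S(h')|\le|U|\log(1+Ct).
\end{equation}

Suppose the entries of $h^{(k)}$ are nonnegative combinations of
$\ell_2,\dots,\ell_k$. By Lemma~\ref{poly}, the maximum of $F_V$ and the vertices
of $R(h^{(k)})$ are linear combinations of $\ell_1,\dots,\ell_k$. The set
$R(h^{(k)})+Q$ is a projection of $\{(u,r):r\in R(h^{(k)}),\ u-r\in Q\}$, so it
is admissible. Hence $\Psi_S(h^{(k)})\ge1$ is a polynomial in
$\ell_1,\dots,\ell_k$ of degree at most $|U|$. Its dominant monomial defines
(\ref{rec}), with $\sum_jD_j\le|U|$ and
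\[
h_S^{(k+1)}=\log\Psi_S(h^{(k)})+O(1).
\]

We have $h^{(2)}-h^{(1)}=O(\ell_2)$. By (\ref{contr}) and induction,
$h^{(k+1)}-h^{(k)}=O(\ell_{k+1})$. So step $k$ leaves the earlier coefficients
unchanged and only adds a nonnegative integer multiple of $\ell_{k+1}$ to each
entry. The coefficients of each entry sum to at most $|U|$. Hence one of the
first $|U|2^{|V|}+1$ steps adds nothing, and the recursion is stationary from
then on. This proves (a).

The maximum of $F_V$ differs by $O(\ell_2)$ from its value $\kappa L$ at $h=0$.
The data of the recursion are only the functions $f_S$ and the ordering of the
$\ell_j$. This proves (b).

Finally, $\Phi_S(u^\circ)$ is a nonnegative linear combination of values of
$\Phi_S$ at the vertices, each of which is nonnegative and lies in the span of
the $\ell_j$. It is therefore identically zero or tends to infinity. In the
first case $\Phi_S$ vanishes at every vertex, and so on all of $R$. This proves
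(c).
\qed

\section{Position of the Typical Copies.}

\noindent\emph{Proof of Theorem \ref{main}(i).}
If $\CP$ is empty, compactness gives $\gamma>0$ with $\min_Sf_S\le-\gamma$ on
the cube. Every copy of $V$ then restricts to a copy of some $S$ with
$F_S\le-\gamma L$. By (\ref{mean}), the mean number of such copies is
$O(L^{|U|}e^{-\gamma L})$, which tends to zero.
\qed

From now on $\CP\ne\emptyset$. For fixed $K\ge1$ and $0<\eps\le1/2$, put
\[
\Omega_K=(R+KQ)\cap\Lambda,\qquad
\Omega=u^\circ+(1-\eps)(\Omega_K-u^\circ)\subseteq\Omega_K .
\]
We call $\Omega$ a \emph{window}. It is an admissible polytope.

The set $\Omega_1$ contains $(1-1/L)R+[0,1]^U$, which contains a translate of
$\frac12(R+Q)$. With Lemma~\ref{conv}(a) and Proposition~\ref{prop}(a), this
gives
\begin{equation}\label{W1}
\vol\pr_S\Omega\asymp\vol\pr_S\Omega_K\asymp e^{h_S}\qquad(S\subseteq V).
\end{equation}
Since $\Phi_S$ is affine and nonnegative on $R$, we have
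$\Phi_S\ge\eps\Phi_S(u^\circ)-CK$ on $\Omega$. Thus, uniformly on $\Omega$,
\begin{equation}\label{W2}
\Phi_V=\log b_n+O(1),\qquad \Phi_S=O(1)\ \ (S\text{ critical}),\qquad
\Phi_S\to\infty\ \ (S\text{ not critical}).
\end{equation}

An \emph{$\Omega$-copy} of $S$ is a copy with position in $\pr_S\Omega$.
Restrictions of $\Omega$-copies are $\Omega$-copies. Let $Z_n$ be the number of
copies of $V$ divided by $b_n$, and define $Z_n^\Omega\le Z_n$ in the same way
with $\Omega$-copies. By (\ref{mean}), (\ref{W1}) and (\ref{W2}),
\begin{equation}\label{first}
\langle Z_n^\Omega\rangle\asymp1 .
\end{equation}

\begin{lemma}\label{loc}
Let $\eta>0$. For all sufficiently large $K$, and then all sufficiently small
$\eps$, we have $\limsup_nP\{Z_n-Z_n^\Omega>\eta\}\le\eta$.
\end{lemma}

\proof
Let $F^*$ be the value of $F_V$ on $R$, and let $D(u)$ be the distance from $u$
to $R$. Suppose $u\in\Lambda$ and $\Phi_S(u)\ge-t$ for all $S$, where $t\ge0$.
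Hoffman's bound for (\ref{feas}) gives $F_V(u)\le F^*+Ct$. The same bound for
$R$ gives $D(u)\le C\max\{t,F^*-F_V(u)\}$. Together they yield constants
$c_1,C_1>0$ such that
\begin{equation}\label{sharp}
F_V(u)\le F^*-c_1D(u)+C_1t .
\end{equation}

Let $D_S(z)$ be the distance from $z$ to $\pr_SR$, so that
$D_S(\pr_Su)\le D(u)$. Lemma~\ref{conv}(a) and Proposition~\ref{prop}(a) give
$\vol\{D_S\le s\}\le C(1+s)^{|U|}e^{h_S}$. Hence, for each $\lambda>0$,
\begin{equation}\label{int}
\int e^{-\lambda D_S(z)}\,dz\le C_\lambda e^{h_S}.
\end{equation}

Take $\lambda=c_1/(2C_1)$. Call a copy of $S$ with position $z$ \emph{rare} if
$\Phi_S(z)<-t-\lambda D_S(z)$. By (\ref{mean}) and (\ref{int}), the mean number
of rare copies is at most $Ce^{-t}$. Fix $t$ so large that, with probability at
least $1-\eta/2$, no set has a rare copy.

On this event, the position $u$ of every copy of $V$ satisfies
$\Phi_S(u)\ge-t-\lambda D(u)$ for all $S$. By (\ref{sharp}),
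\[
F_V(u)\le F^*+C_1t-c_1D(u)/2 .
\]
The mean number of copies that satisfy this inequality and have $D(u)>K$ is at
most
\[
Ce^{F^*+C_1t-c_1K/4}\int e^{-c_1D(u)/4}\,du\le Ce^{C_1t-c_1K/4}\,b_n .
\]
Choose $K$ so that this is at most $\eta^2b_n/4$.

The set $\Omega_K\setminus\Omega$ has volume at most $|U|\eps\,\vol\Omega_K$,
and $F_V\le F^*+CK$ on it. Its mean number of copies is thus at most
$C_K\eps b_n$. Choose $\eps$ so that this too is at most $\eta^2b_n/4$, and
apply Markov's inequality.
\qed

\section{Moments in a Window.}

Fix a window. Constants may now depend on it.

\begin{lemma}\label{ext}
Let $S\subseteq T\subseteq V$, let $E$ be a set of nodes, and let $\psi:S\to E$
be injective. Condition on the biases of the regulators in $E$ and on the edges
among the nodes of $E$. The conditional mean number of $\Omega$-copies of $T$
that extend $\psi$ and map $T\setminus S$ outside $E$ is at most
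\[
C\sup_\Omega e^{\Phi_T-\Phi_S},
\]
where $C$ depends neither on $E$ nor on $\psi$.
\end{lemma}

\proof
The number is zero unless $\psi$ is an $\Omega$-copy, with some position $z$.
Each edge of $T$ that is not inside $S$ has an endpoint mapped outside $E$.
These edges and the levels of the new nodes are not revealed by the
conditioning. As in (\ref{mean}), the mean is at most $C\int e^{F_T-F_S}$, taken
over the fibre of $\pr_T\Omega$ above $z$. By Lemma~\ref{conv}(b) and
(\ref{W1}), that fibre has volume at most $Ce^{h_T-h_S}$.
\qed

Put $b_V=b_n$, and $b_T=1$ for critical $T$. These definitions agree if $V$ is
critical. Consider lists $(\varphi_1,\dots,\varphi_p)$ of $\Omega$-copies of sets
$T_1,\dots,T_p$, each of which is critical or equal to $V$. The \emph{pattern}
of a list records which vertices of the disjoint union of the $T_i$ have the
same image. The \emph{weight} of a pattern is the mean number of lists with that
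pattern, divided by $\prod_ib_{T_i}$. The \emph{overlap} of $\varphi_i$ is the
set of vertices of $T_i$ whose images are used by
$\varphi_1,\dots,\varphi_{i-1}$.

\begin{lemma}\label{pat}
The weight of each pattern converges to a limit that is at most $C_0^p$, where
$C_0$ does not depend on $p$. The limit is zero if, for some ordering of the
list, some overlap is not critical.
\end{lemma}

\proof
Add the copies one at a time. Apply Lemma~\ref{ext}, with $E$ the set of nodes
already used and $S$ the overlap. By (\ref{W2}), each step contributes at most
$C_0b_{T_i}$, and it contributes $o(b_{T_i})$ if the overlap is not critical.

It remains to prove convergence. The pattern glues the $T_i$ into one fixed
directed graph. Call a vertex of it active if it comes from some $T_i^+$. The
number of ways to place the graph, with active vertices on regulators, is
asymptotic to a constant times a power of $\ell_0$. The probability that a given
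placement is a list of $\Omega$-copies is an integral over the levels of the
active vertices. Its domain is the admissible polytope on which each position
lies in $\pr_{T_i}\Omega$. Its integrand is a convergent constant times a power
of $\ell_0$ times the exponential of a fixed linear function. By
Lemma~\ref{poly}, the weight is $1+o(1)$ times a finite linear combination of
monomials. It therefore has a limit, which is finite by the first part.
\qed

In particular every moment of $Z_n^\Omega$ converges, being a finite sum of
weights. This alone does not give convergence in distribution, because products
of Poisson variables need not be determined by their moments. The next appendix
deals with this point.

\section{The Limit Law.}

\noindent\emph{Proof of Theorem \ref{main}(ii).}
Fix a window. Choose a strictly increasing chain
\[
\emptyset=S_0\subset S_1\subset\dots\subset S_q=V
\]
in which $S_0,\dots,S_{q-1}$ are critical and no critical set lies strictly
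between two consecutive members. For an $\Omega$-copy $\psi$ of $S_{j-1}$, let
$X_j(\psi)$ be the number of $\Omega$-copies of $S_j$ that extend it, divided by
$b_{S_j}$. For an $\Omega$-copy $\varphi$ of $V$ and for $\tau>0$, define
\[
Y(\varphi)=\sum_{j=1}^qX_j(\varphi|_{S_{j-1}}),\qquad
Z_n^{\Omega,\tau}=\frac1{b_n}\sum_\varphi e^{-\tau Y(\varphi)} .
\]

\emph{The damped count is bounded.} Sum first over the extensions from $S_{q-1}$
to $S_q$, then over those from $S_{q-2}$ to $S_{q-1}$, and so on. Each summation
produces a factor $X_je^{-\tau X_j}\le1/(e\tau)$. Hence
\begin{equation}\label{bdd}
0\le Z_n^{\Omega,\tau}\le(e\tau)^{-q}.
\end{equation}
Also, by Lemma~\ref{pat},
\begin{equation}\label{close}
\langle|Z_n^\Omega-Z_n^{\Omega,\tau}|\rangle
\le\frac{\tau}{b_n}\Big\langle\sum_\varphi Y(\varphi)\Big\rangle\le C\tau .
\end{equation}

\emph{Its moments converge.} Fix $r\ge1$ and put
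\[
I_J(n)=b_n^{-r}\Big\langle\sum_{\varphi_1,\dots,\varphi_r}
\big(Y(\varphi_1)+\dots+Y(\varphi_r)\big)^J\Big\rangle .
\]
This is a finite sum of pattern weights, so it has a finite limit $I_J$.
Taylor's formula for $e^{-y}$ with $y\ge0$ gives
\begin{equation}\label{taylor}
\Big|\langle(Z_n^{\Omega,\tau})^r\rangle-
\sum_{i=0}^{J-1}\frac{(-\tau)^i}{i!}I_i(n)\Big|\le\frac{\tau^J}{J!}I_J(n).
\end{equation}
We claim that
\begin{equation}\label{bell}
I_J\le C_r^{J+1}\CB_J,
\end{equation}
where $\CB_J$ is the number of partitions of a set with $J$ elements.

By convexity, the $J$th power of a sum of $rq$ nonnegative terms is at most
$(rq)^{J-1}$ times the sum of their $J$th powers. So it suffices to prove
(\ref{bell}) with the power in $I_J(n)$ replaced by
$X_j(\varphi_1|_{S_{j-1}})^J$. This leads to lists
$\varphi_1,\dots,\varphi_r,\psi_1,\dots,\psi_J$, where the $\psi_i$ are
$\Omega$-copies of $S_j$ that agree with $\varphi_1$ on $S_{j-1}$. Let $E$ be
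the set of nodes used by the $\varphi$'s, and let
$E_i=\psi_i(S_j\setminus S_{j-1})$. Two kinds of pattern have limiting weight
zero.

\begin{itemize}
\item Some $E_i$ meets $E$ without being contained in it. List $\psi_i$ directly
after the $\varphi$'s. Its overlap lies strictly between $S_{j-1}$ and $S_j$, so
it is not critical.
\item Two sets $E_i$ and $E_{i'}$, both disjoint from $E$, meet without being
equal. List $\psi_i$ and then $\psi_{i'}$ directly after the $\varphi$'s. Since
$|E_i|=|E_{i'}|$, the overlap of $\psi_{i'}$ again lies strictly between
$S_{j-1}$ and $S_j$.
\end{itemize}

In every other pattern, each $E_i$ is contained in $E$ or disjoint from it, and
those disjoint from $E$ are pairwise equal or disjoint. To specify such a
pattern, first choose the pattern of the $\varphi$'s and the partition of
$\{1,\dots,J\}$ by equality of the $E_i$. Then each $\psi_i$ is either a map
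into the at most $r|V|$ nodes of $E$, or one of at most $|V|!$ bijections onto
the new nodes of its class. There are thus at most $C_r^{J+1}\CB_J$ such
patterns. Each has limiting weight at most $C_0^{r+J}$. This proves
(\ref{bell}).

The series $\sum_J\CB_Js^J/J!=\exp(e^s-1)$ converges for every $s$, so
$\tau^JI_J/J!\to0$. Let $n\to\infty$ and then $J\to\infty$ in (\ref{taylor}).
It follows that every moment of $Z_n^{\Omega,\tau}$ converges. By (\ref{bdd}),
$Z_n^{\Omega,\tau}$ converges in distribution.

\emph{Removing the approximations.} By (\ref{close}), the laws of $Z_n^\Omega$
form a Cauchy sequence in the Prokhorov metric, which is complete. They
therefore converge to the law of some $Z^\Omega$. By Lemma~\ref{loc}, the same
argument shows that $Z_n$ converges in distribution to a finite $Z$, and that
$Z$ is a limit in distribution of variables $Z^\Omega$. Since
$Z_n\ge Z_n^\Omega$, the variable $Z$ stochastically dominates each $Z^\Omega$.

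All moments of $Z_n^\Omega$ are bounded, so they converge to those of
$Z^\Omega$. By (\ref{first}), $\langle Z^\Omega\rangle>0$, and hence
$P\{Z>0\}>0$. Take $Z_H=Z/|\mathrm{Aut}\,H|$.
\qed

\noindent\emph{Proof of Theorem \ref{main}(iii).}
Suppose that no nonempty set is critical. By Lemma~\ref{pat}, pairs of copies
that share a node contribute $o(1)$ to $\langle(Z_n^\Omega)^2\rangle$. Disjoint
pairs contribute $(1+o(1))\langle Z_n^\Omega\rangle^2$. So each $Z^\Omega$ is
constant, and so is $Z$. The constant is positive by (ii).

Now let $S\ne\emptyset$ be critical. Let $\mu(dz)$ be the mean number of
$\Omega$-copies of $S$ with position in $dz$. By Lemma~\ref{ext}, its total mass
is at most some $C\ge1$. Let $g(z)$ be the mean number of extensions of such a
copy to an $\Omega$-copy of $V$. By (\ref{first}), $\int g\,d\mu\ge cb_n$.

Consider lists of $k$ $\Omega$-copies of $V$ that agree on $S$ and are otherwise
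disjoint. By H\"older's inequality, their mean number is
\[
(1+o(1))\int g^k\,d\mu\ \ge\ (1+o(1))\,C^{1-k}(cb_n)^k .
\]
Partition $r$ copies into groups of this kind, with different groups using
disjoint nodes. The mean numbers multiply, up to a factor $1+o(1)$. Different
partitions give different patterns, because $S$ is nonempty. Hence
\[
\langle(Z^\Omega)^r\rangle\ge(c/C)^r\CB_r .
\]
Since $\CB_r^{1/r}\to\infty$, the variable $Z^\Omega$ is unbounded. So is $Z$,
which dominates it.
\qed

\noindent\emph{Proof of Theorem \ref{main}(iv).}
Suppose $f_S(x)\ge\gamma>0$ for all nonempty $S$. For fixed $t>0$, consider the
convex set
\[
\Omega'=(1-t/L)\,\Omega_1+tx\subseteq\Lambda .
\]
For $n$ large in terms of $t$, it satisfies (\ref{W1}) with constants
independent of $t$. For $u\in\Omega_1$,
\[
\Phi_S\big((1-t/L)u+tx\big)=(1-t/L)\Phi_S(u)+tf_S(x)+th_S/L .
\]
So on $\Omega'$ we have $\Phi_S\ge\gamma t-C$ for nonempty $S$, and
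\[
|\Phi_V-\log b_n'|\le C,\qquad b_n'=b_ne^{t(f_V(x)-\kappa)},
\]
with $C$ independent of $t$.

The proof of Lemma~\ref{ext} used only convexity and (\ref{W1}), so the lemma
applies to $\Omega'$. The number of copies of $V$ with position in $\Omega'$ has
mean $\asymp b_n'$. The mean number of pairs of them that share a node is at
most $Ce^{-\gamma t}(b_n')^2$, and disjoint pairs contribute $1+o(1)$ times the
square of the mean. Chebyshev's inequality and the limit $n\to\infty$ give
\[
P\{Z\ge ce^{t(f_V(x)-\kappa)}\}\ge1-Ce^{-\gamma t}.
\]
Letting $t\to\infty$ shows that $Z>0$ almost surely.
\qed

\begin{thebibliography}{99}

\bibitem{Milo} R.~Milo, S.~Shen-Orr, S.~Itzkovitz, N.~Kashtan, D.~Chklovskii and
U.~Alon, Science \textbf{298}, 824 (2002).

\bibitem{ShenOrr} S.~Shen-Orr, R.~Milo, S.~Mangan and U.~Alon, Nat. Genet.
\textbf{31}, 64 (2002).

\bibitem{BCBJ} F.~Bassetti, M.~Cosentino Lagomarsino, B.~Bassetti and P.~Jona,
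\emph{Random networks tossing biased coins}, arXiv:cond-mat/0604024.

\bibitem{Itz} S.~Itzkovitz, R.~Milo, N.~Kashtan, G.~Ziv and U.~Alon,
\emph{Subgraphs in random networks}, arXiv:cond-mat/0302375.

\bibitem{BCM} F.~Bassetti, M.~Cosentino Lagomarsino and S.~Mandr\`a,
\emph{Exchangeable random networks}, arXiv:0707.3545.

\bibitem{HLS} R.~van der Hofstad, J.~S.~H.~van Leeuwaarden and C.~Stegehuis,
\emph{Optimal subgraph structures in scale-free configuration models},
arXiv:1709.03466.

\bibitem{SHL} C.~Stegehuis, R.~van der Hofstad and J.~S.~H.~van Leeuwaarden,
\emph{Variational principle for scale-free network motifs}, arXiv:1904.08114.

\bibitem{JLS} A.~J.~E.~M.~Janssen, J.~S.~H.~van Leeuwaarden and S.~Shneer,
\emph{Counting cliques and cycles in scale-free inhomogeneous random graphs},
arXiv:1812.04384.

\bibitem{GS} A.~Garavaglia and C.~Stegehuis, \emph{Subgraphs in preferential
attachment models}, arXiv:1806.10406.

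\bibitem{HO} C.~Hirsch and T.~Owada, \emph{Limit theorems under heavy-tailed
scenario in the age dependent random connection models}, arXiv:2409.05226.

\bibitem{MSZ} R.~Michielan, C.~Stegehuis and B.~Zwart, \emph{Large deviations
for subgraphs in inhomogeneous random graphs}, arXiv:2603.06261.

\bibitem{Bol} B.~Bollob\'as, Math. Proc. Cambridge Philos. Soc. \textbf{90}
(1981), \emph{Threshold functions for small subgraphs}.

\bibitem{BW} B.~Bollob\'as and J.~C.~Wierman, Ann. New York Acad. Sci.
\textbf{576}, 63 (1989).

\bibitem{Spencer} J.~Spencer, J. Combin. Theory Ser. A \textbf{55}, 247 (1990).

\bibitem{Ruelle} D.~Ruelle, Commun. Math. Phys. \textbf{108}, 225 (1987).

\bibitem{BK} E.~Bolthausen and N.~Kistler, Ann. Appl. Probab. \textbf{16}, 1
(2006).

\bibitem{Hoffman} A.~J.~Hoffman, J. Res. Nat. Bur. Standards \textbf{49}, 263
(1952).

\bibitem{RS} C.~A.~Rogers and G.~C.~Shephard, J. London Math. Soc. \textbf{33},
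270 (1958).

\end{thebibliography}

\end{document}
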